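\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\HH{\mathbb{H}}
\def\Om{\Omega}
\def\p{\partial}
\def\db{\bar\partial}
\def\ol{\overline}
\def\tmu{\tilde\mu}
\def\tl{\tilde\lambda}
\def\tk{\tilde k}
\def\tf{\tilde f}
\def\M{\mathcal{M}}
\def\H{\mathcal{H}}
\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\e{\mathbf{e}}
\def\s{\mathbf{s}}
\def\rr{\mathbf{r}}
\def\sa{\mathsf{a}}
\def\sfb{\mathsf{b}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coef}{coef}

\begin{document}
\title{Exact recovery of a planar elastic inclusion and its Lam\'e constants from elastic moment tensors}
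\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho and Lim expressed the shape of a planar elastic inclusion asymptotically through its elastic moment tensors (EMTs), for small smooth perturbations of a disk with known Lam\'e constants. We give non-iterative formulas that recover the exterior conformal mapping and both Lam\'e constants of an arbitrary Jordan inclusion, with no smallness, boundary regularity or sign condition. With EMTs of order at most $n$, the error in each mapping coefficient is $O(1/n)$ for a Lipschitz boundary, exponentially small for an analytic boundary, and $O(\eps^2/n)$ for an $\eps$-perturbed disk. We also compute a Schur complement of the EMTs exactly, in terms of the Friedrichs operator. Finally, if the mapping is a Laurent polynomial of order $d$ and both the shear and bulk moduli jump, then the EMTs of order at most $2d+2$ determine the inclusion and its Lam\'e constants within this class, while those of order at most $d/2-1$ do not.
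\end{abstract}

\section{Introduction}
Let an isotropic inclusion $\Om\subset\mathbb R^2$ with Lam\'e constants $(\tl,\tmu)$ lie in an unbounded medium with known Lam\'e constants $(\lambda,\mu)$. Our aim is to compute $\Om$, $\tl$ and $\tmu$ from the far field. Write $k=\lambda+\mu$ and $\tk=\tl+\tmu$ for the bulk moduli. The standing assumptions are that $\Om$ is a bounded Jordan domain and that
\[
\mu,\ k,\ \tmu,\ \tk>0,\qquad (\tl,\tmu)\ne(\lambda,\mu).
\]
Let $\CC_0$ and $\CC_1$ be the elastic tensors of the background and the inclusion, $\widehat\nabla$ the symmetric gradient, and $\chi$ the indicator function of $\Om$. A background solution $H$ gives rise to the displacement $u$ with
\begin{equation}\label{trans}
\nabla\cdot\big((\CC_0+\chi(\CC_1-\CC_0))\widehat\nabla u\big)=0\quad\text{in }\mathbb R^2,\qquad u-H=O(|x|^{-1}).
\end{equation}
The multipole coefficients of $u-H$ are the elastic moment tensors (EMTs) \cite{AK,AKNT}.

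The lowest EMTs give an equivalent disk \cite{AKNT}, which can be refined by iterative optimization \cite{LY}. Cho and Lim \cite[Theorem 5.2]{CL} found a non-iterative formula: if $\Om$ is an $\eps$-perturbation of a disk with H\"older continuous normal, then the Fourier coefficients of the perturbation are explicit in the EMTs up to an error $O(\eps^{1+\delta})$, for some $\delta>0$. They assume that $\tl,\tmu$ are known and that $(\lambda-\tl)(\mu-\tmu)\ge0$, and their formula needs $\tmu\neq\mu$. They leave open the simultaneous recovery of the Lam\'e constants, less regular boundaries, error estimates, and several inclusions. For general shapes, the forward problem has a conformal-mapping formulation \cite{CCL}. Inclusions can also be characterized from a full boundary map by probing or monotonicity tests \cite{INT,GHP}; the recent work \cite{GHP}, in three dimensions, detects shear inclusions regardless of the first Lam\'e parameter. Such tests give no formula in terms of finitely many EMTs.

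More is known for the conductivity equation. Conformal mappings of insulating or perfectly conducting inclusions are explicit in the generalized polarization tensors \cite{KLL,MR}. Choi, Helsing, Kang and Lim \cite{CHKL} treated finite conductivity for $C^{1,\alpha}$ and star-shaped Lipschitz domains, by inverting semi-infinite matrices and solving an implicit equation for the conductivity. Algebraic domains are determined by finitely many polarization tensors when non-harmonic test polynomials are admitted \cite{APST}. We know of no comparable result for an elastic inclusion with finite contrast.

Here we prove the following.
\begin{itemize}
\item For every Jordan domain and every contrast, closed formulas in finitely many EMTs converge to the exterior conformal mapping of $\Om$, and the Lam\'e constants then follow explicitly (Theorem \ref{thm:main}).
\item The formulas come with error estimates (Theorem \ref{thm:rates}). For a perturbed disk the error is $O(\eps^2/n)$, uniformly in the order $n$ and for Lipschitz perturbations.
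\item An inclusion whose mapping is a Laurent polynomial of order $d$ is determined exactly, together with $\tl$ and $\tmu$, by the EMTs of order at most $2d+2$, provided $\tmu\ne\mu$ and $\tk\ne k$. This order is optimal up to a constant factor (Theorem \ref{thm:finite}).
\end{itemize}
There are two mechanisms. One Hermitian block of the EMTs is equivalent to the Bergman inner product of $\Om$, so its orthogonal polynomials behave like Faber polynomials. This adapts ideas from the theory of Bergman polynomials \cite{BS,GPSS}. In addition, eliminating the pure shear fields from the EMTs leaves a form that can be computed exactly (Theorem \ref{thm:schur}). For finite determination we also use the count of fixed points of antiholomorphic maps due to Khavinson--\'Swi\k{a}tek \cite{KS} and Lee--Makarov \cite{LM}.

Section \ref{sec:pre} sets up the transmission problem without boundary regularity, and Section \ref{sec:complex} introduces the Hermitian form. Section \ref{sec:trans} computes the Schur complement. The recovery theorems are in Section \ref{sec:rec}. Section \ref{sec:proc} summarizes the procedure, and Section \ref{sec:conc} lists what remains open.

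\section{Preliminaries}\label{sec:pre}
We identify $\mathbb R^2$ with $\CC$, and write $\la f,g\ra=\int_\Om f\bar g$ and $\|f\|^2=\la f,f\ra$. Functions on $\Om$ are extended by zero. Let $\P_n$ be the space of complex polynomials of degree less than $n$, and $A^2$ the space of holomorphic functions in $L^2(\Om)$. Polynomials are dense in $A^2$ by the Farrell--Markushevich theorem \cite{Ga}. We set
\begin{gather*}
k_*=\tk-k,\quad \mu_*=\tmu-\mu,\quad \kappa=1+\frac{2\mu}{k},\quad \tilde\kappa=1+\frac{2\tmu}{\tk},\\
\alpha=\frac12\Big(\frac1\mu+\frac1{\mu+k}\Big),\quad \beta=\frac12\Big(\frac1\mu-\frac1{\mu+k}\Big),\quad
t=\frac{k_*}{\mu+\tk},\quad M=\frac{\mu_*}{1+\alpha\mu_*}.
\end{gather*}
Note that $1+\alpha\mu_*=\alpha\tmu+\beta\mu>0$, and that
\begin{equation}\label{moduli}
\tk=\frac{k+\mu t}{1-t},\qquad \tmu=\mu+\frac{M}{1-\alpha M}.
\end{equation}

\subsection{The transmission problem on a rough domain}
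For a complex-valued displacement, $\CC_0\widehat\nabla u:\widehat\nabla u=4k(\Re\p u)^2+4\mu|\db u|^2$. We therefore identify the strain with $(\Re\p u,\db u)$. Strains in $\Om$ belong to the real Hilbert space $\mathcal X=L^2(\Om;\mathbb R)\times L^2(\Om;\CC)$, whose inner product is denoted by $(\cdot,\cdot)$.

Let $T$ be the Beurling transform \cite{AIM}. It is unitary on $L^2(\CC)$, it satisfies $T^*\bar\varphi=\ol{T\varphi}$, and $T\db v=\p v$ whenever $\nabla v\in L^2(\CC)$. Every $X\in L^2(\CC)$ equals $\p v$ for such a $v$, and the strain of $v$ is then $(\Re X,T^*X)$.

Given $\e=(\theta,e)\in\mathcal X$, let $X\in L^2(\CC)$ minimize the coercive functional
\[
I(X)=\int_\CC\big[(k+k_*\chi)(\Re X)^2+(\mu+\mu_*\chi)|T^*X|^2\big]
+2\int_\Om\big[k_*\theta\Re X+\mu_*\Re(\bar e\,T^*X)\big].
\]
Equivalently, $X$ and $\tau=(\tau_1,\tau_2)\in\mathcal X$ form the unique solution of
\begin{align}
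&\tau_1=k_*(\theta+\Re X),\qquad \tau_2=\mu_*(e+T^*X)&&\text{in }\Om,\label{pol}\\
&\mu X+k\Re X+\tau_1+T\tau_2=0&&\text{in }\CC.\label{EL}
\end{align}
If $\e$ is the strain of $H$, this is the weak form of \eqref{trans}, with $X=\p(u-H)$. Define $\M\e=\tau$. The operator $\M$ is symmetric on $\mathcal X$, its norm is bounded in terms of the Lam\'e constants, and
\begin{equation}\label{energy}
(\M\e,\e)=k_*\|\theta\|^2+\mu_*\|e\|^2+\min I .
\end{equation}
The inverse of $X\mapsto\mu X+k\Re X$ is $Y\mapsto\alpha Y-\beta\bar Y$. Hence \eqref{EL} gives
\begin{equation}\label{LS}
\Re X=-\frac{\tau_1+\Re T\tau_2}{\mu+k},\qquad
T^*X=-\alpha\tau_2+\beta\,\ol{T^2\tau_2}-\frac{T^*\tau_1}{\mu+k}.
\end{equation}

\subsection{Conformal mapping and Faber polynomials}
Let $G$ be the exterior of $\Om$ in the Riemann sphere, and let
\[
\Psi(w)=w+a_0+\frac{a_1}{w}+\frac{a_2}{w^2}+\cdots
\]
map $\{|w|>\gamma\}$ conformally onto $G$. It extends to a homeomorphism of the closures. Put $\Phi=\Psi^{-1}$, and let $\coef_j$ denote the coefficient of $z^j$ in a Laurent expansion at infinity. By Lagrange inversion,
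\begin{equation}\label{lagrange}
a_0=-\coef_0\Phi,\qquad a_j=-\tfrac1j\coef_{-1}\Phi^j\quad(j\ge1).
\end{equation}
The Faber polynomial $F_n$ is the polynomial part of $\Phi^n$. Suppose that $\gamma=1$. To a polynomial $q(w)=\sum_{j\ge1}x_jw^j$ we associate
\begin{equation}\label{faber}
p=\sum x_jF_j,\qquad R=p-q\circ\Phi,\qquad \|q\|_*^2=\pi\sum j|x_j|^2.
\end{equation}
Then $R$ is holomorphic in $G$ and vanishes at infinity. The area theorem \cite[Chapter 3]{Po} states that
\begin{equation}\label{area}
\|p'\|^2+\|R'\|_{L^2(G)}^2\le\|q\|_*^2,
\end{equation}
with equality when $\p\Om$ has zero area.

\section{Complex-variable formulation}\label{sec:complex}
\subsection{Complex contracted EMTs}
For a polynomial $f$ and $g\in A^2$, set
\[
\e[f,g]=\Big(\Re f,\ \bar g-\frac{k}{2\mu}z\ol{f'}\Big),\qquad \s_g=\e[0,g]=(0,\bar g).
\]
Thus $\e[f,g]$ is the strain of the background solution $\kappa\phi-z\ol{\phi'}+\bar\psi$ with $(\kappa-1)\phi'=f$ and $\psi'=g$, and $\s_g$ is a pure shear. Following \cite{CL}, take
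\[
h_n^{(1)}=\ol{z^n},\quad h_n^{(2)}=\ol{iz^n},\quad h_n^{(3)}=\kappa z^n-z\,\ol{nz^{n-1}},\quad h_n^{(4)}=\kappa iz^n-z\,\ol{inz^{n-1}}.
\]
Their strains $\e_n^{(r)}$ are $\e[0,f]$, $\e[0,if]$, $(\kappa-1)\e[f,0]$ and $(\kappa-1)\e[if,0]$, with $f=nz^{n-1}$. If $u$ solves \eqref{trans} with $H=h_n^{(r)}$, the complex contracted EMTs are
\[
\EE^{(r,s)}_{nm}=\int_\Om(\CC_1-\CC_0)\widehat\nabla u:\widehat\nabla h_m^{(s)}=4\big(\M\e_n^{(r)},\e_m^{(s)}\big).
\]
For a smooth boundary this agrees with \cite{CL}, because the single-layer density of $u-H$ is the distribution $-\nabla\cdot(\chi(\CC_1-\CC_0)\widehat\nabla u)$. The \emph{order} of $\EE^{(r,s)}_{nm}$ is $\max(n,m)$. Knowing the EMTs of order at most $n$ means knowing $(\M\e[f,g],\e[f_1,g_1])$ for all $f,g,f_1,g_1\in\P_n$.

Write $B(f,g)=(\M\s_f,\s_g)$ for the shear block. The next lemma is a standard energy bound (cf.\ \cite{KSS,GHP}). No bulk modulus appears in it.

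\begin{lemma}\label{lem:B}
For $g\in A^2$, we have $\frac{\mu}{\tmu}\mu_*\|g\|^2\le B(g,g)\le\mu_*\|g\|^2$.
\end{lemma}
\begin{proof}
Use \eqref{energy}. We have $I(0)=0$ and $I(X)\ge\int_\Om[\tmu|T^*X|^2+2\mu_*\Re(gT^*X)]\ge-\mu_*^2\|g\|^2/\tmu$.
\end{proof}

\begin{lemma}\label{lem:sol}
For real $\theta\in L^2(\Om)$ and $g\in A^2$,
\begin{align}
\M(\theta,\,tT^*\theta)&=\big((\mu+k)t\,\theta,\,0\big),\label{sol1}\\
\M(\s_g+M\rr_g)&=M\s_g,\qquad\text{where }\ \rr_g=\Big(\frac{\Re T\bar g}{\mu+k},\,-\beta\,\ol{T^2\bar g}\Big)\Big|_\Om.\label{sol2}
\end{align}
\end{lemma}
\begin{proof}
Let $\tau$ be the right-hand side and define $X$ by \eqref{EL}. By \eqref{LS}, the total strain $\e+(\Re X,T^*X)$ in $\Om$ is $((1-t)\theta,0)$ in the first case and $(0,(1-\alpha M)\bar g)$ in the second. Since $k_*(1-t)=(\mu+k)t$ and $\mu_*(1-\alpha M)=M$, \eqref{pol} holds.
\end{proof}

\subsection{A Hermitian form}
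By Lemma \ref{lem:B}, $\EE_{11}^{(1,1)}\ne0$ if and only if $\tmu\ne\mu$. Let $(r,s)=(1,2)$ in that case and $(r,s)=(3,4)$ otherwise. Define
\begin{equation}\label{defH}
\HH_{nm}=\EE_{nm}^{(r,r)}+\EE_{nm}^{(s,s)}+i\big(\EE_{nm}^{(r,s)}-\EE_{nm}^{(s,r)}\big).
\end{equation}
For $\tmu\ne\mu$, this is the conjugate of one of the two combinations used in \cite{CL}.

\begin{lemma}\label{lem:H}
There are a real constant $c_0\neq0$ and a Hermitian form $\H$ on polynomials such that $\HH_{nm}=c_0\H((z^n)',(z^m)')$ and
\begin{gather}
C^{-1}\|f\|^2\le\H(f,f)\le C\|f\|^2,\label{equiv}\\
|\H(f,g)-\la f,g\ra|\le C\,D(f)D(g),\qquad D(f):=\|T\bar f\|+\|T^2\bar f\|.\label{defect}
\end{gather}
All norms are taken over $\Om$, and $C$ depends only on the Lam\'e constants.
\end{lemma}
\begin{proof}
The Hermitian part of a real symmetric form $b$ is
\[
\tfrac12[b(f,g)+b(if,ig)]+\tfrac i2[b(f,ig)-b(if,g)].
\]
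It equals $\la f,g\ra$ when $b=\Re\la f,g\ra$, and it vanishes when $b$ is the real part of a complex bilinear form.

If $\tmu=\mu$, then $\M\e$ does not depend on the second component of $\e$. So \eqref{sol1} gives $(\M\e[f,0],\e[g,0])=(\mu+k)t\int_\Om\Re f\Re g$ with $t\ne0$, and we can take $\H=\la\cdot,\cdot\ra$. (This is Hill's exactly solvable case \cite{Hi}.)

If $\tmu\neq\mu$, let $c_0=8M$ and let $M\H$ be the Hermitian part of $B$. Lemma \ref{lem:B} gives \eqref{equiv}. Applying \eqref{sol2} twice,
\[
B(f,g)=M\Re\la f,g\ra-M^2(\rr_f,\s_g)+M^2(\rr_f,\M\rr_g).
\]
The term $(\rr_f,\s_g)=-\beta\Re\int_\Om\ol{T^2\bar f}\,g$ is the real part of a complex bilinear form, so it drops out. The last term is bounded by $CD(f)D(g)$.
\end{proof}

\section{Transmission problem for a general domain}\label{sec:trans}
\subsection{Elimination of the shear fields}
Let $f$ be a polynomial. If $\tmu\ne\mu$, Lemma \ref{lem:B} gives a unique $g_n(f)\in\P_n$ with
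\begin{equation}\label{galerkin}
(\M\e[f,g_n(f)],\s_p)=0\quad\text{for all }p\in\P_n.
\end{equation}
If $\tmu=\mu$, put $g_n(f)=0$. The form
\[
Q_n(f,f_1)=(\M\e[f,g_n(f)],\e[f_1,0])
\]
is a Schur complement of a finite matrix of EMTs. Let $\Pi$ be the orthogonal projection of $L^2(\Om)$ onto $A^2$. The Friedrichs operator $\F f=\Pi\bar f$ \cite{Fr} is a contraction on $A^2$, symmetric for $\Re\la\cdot,\cdot\ra$. Set
\[
\sa=\frac{1+\tilde\kappa\mu/\tmu}{\kappa+1},\qquad \sfb=\frac{1-\mu/\tmu}{\kappa+1}.
\]
Then $\sa-\sfb>0$ and $\sa+\sfb=k/(k+\mu t)>0$, so $\sa+\sfb\F$ is invertible.

\begin{theorem}\label{thm:schur}
For polynomials $f$ and $f_1$,
\begin{equation}\label{schur}
Q(f,f_1):=\lim_{n\to\infty}Q_n(f,f_1)=\frac{k(k+\mu)}{\mu}\int_\Om\Re\big[(\sa+\sfb\F)^{-1}f-f\big]\Re f_1 .
\end{equation}
In particular, $Q(1,f_1)=(\mu+k)t\Re\int_\Om f_1$. With $\epsilon_n=\dist_{L^2(\Om)}(T\chi,\P_n)$,
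\begin{equation}\label{HS}
\frac{\mu}{\tmu}\mu_*t^2\epsilon_n^2\le Q_n(1,1)-(\mu+k)t|\Om|\le\mu_*t^2\epsilon_n^2 .
\end{equation}
If $\epsilon_n=0$ and $\tmu\ne\mu$, then $g_n(1)=tT\chi$ and $Q_n(1,\cdot)=Q(1,\cdot)$.
\end{theorem}
\begin{proof}
If $\tmu\ne\mu$, let $g(f)\in A^2$ solve \eqref{galerkin} with $A^2$ in place of $\P_n$. Then $g_n(f)$ is the $B$-orthogonal projection of $g(f)$ onto $\P_n$, and so $g_n(f)\to g(f)$. If $\tmu=\mu$, put $g(f)=0$. In both cases $Q(f,f_1)=(\tau,\e[f_1,0])$, where $\tau=\M\e[f,g(f)]$ satisfies $\int_\Om\tau_2p=0$ for all $p\in A^2$.

By Weyl's lemma, $\tau_2$ is an $L^2$ limit of functions $\db w_j$ with $w_j\in C_c^\infty(\Om)$. Therefore $\zeta=T\tau_2=\lim\p w_j$ is orthogonal to $A^2$, and
\begin{equation}\label{null}
\la\tau_2,\db H_1\ra=\la\zeta,\p H_1\ra\quad\text{for every smooth }H_1 .
\end{equation}
Put $X_f=\frac{k}{2\mu}(\kappa f-\bar f)$, which is the $\p$-derivative of the background solution with strain $\e[f,0]$. It satisfies
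\[
\Re X_f=\Re f,\qquad \mu X_f+k\Re X_f=\tfrac12k(\kappa+1)f .
\]
Let $X$ be as in \eqref{pol}--\eqref{EL} and let $Y=X_f+X$ in $\Om$. By \eqref{pol}, $\db\zeta=\p\tau_2=\mu_*\db Y$ in $\Om$. Thus $\zeta-\mu_*Y\in A^2$, whence $\zeta=\mu_*(Y-\Pi Y)$. Now \eqref{EL} becomes
\[
\tmu Y+\tk\Re Y-\mu_*\Pi Y=\tfrac12k(\kappa+1)f\quad\text{in }\Om .
\]
So $\tmu Y+\tk\Re Y$ is holomorphic. We write it as $\frac12k(\tilde\kappa+1)\tf$ with $\tf\in A^2$, which means that $Y=\frac{k}{2\tmu}(\tilde\kappa\tf-\ol{\tf})$. The last display then reads
\[
(1+\F)\tf+\frac{\mu}{\tmu}(\tilde\kappa-\F)\tf=(\kappa+1)f .
\]
This says that $(\sa+\sfb\F)\tf=f$. It also gives $\Pi X=\Pi Y-\Pi X_f=\frac{k}{2\mu}(1+\F)(f-\tf)$. By \eqref{null} and \eqref{EL},
\begin{align*}
Q(f,f_1)&=\Re\la\tau_1+\zeta,X_{f_1}\ra=-\Re\la X,\mu X_{f_1}+k\Re X_{f_1}\ra\\
&=\frac{k^2(\kappa+1)}{4\mu}\Re\la(1+\F)(\tf-f),f_1\ra ,
\end{align*}
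which is \eqref{schur}.

Since $\F1=1$, the formula for $Q(1,f_1)$ follows. If $\tmu=\mu$, then $Q_n=Q$ and \eqref{HS} is trivial. Otherwise, $T\chi$ is holomorphic in $\Om$, and \eqref{sol1} with $\theta=\chi$ shows that $g(1)=tT\chi$. Moreover $Q_n(1,1)-Q(1,1)=B(g(1)-g_n(1),g(1)-g_n(1))$. Lemma \ref{lem:B} and the minimizing property of the projection give \eqref{HS} and the last assertion.
\end{proof}

\subsection{Domains of finite order}
As in \cite{CKL}, we say that $\Om$ has \emph{order at most $d$} if $a_j=0$ for all $j>d$. Such domains approximate every Jordan domain. Their Schwarz function $S$, defined by
\[
S(\Psi(w))=\ol{\Psi(\gamma^2/\bar w)},
\]
is holomorphic in $G\setminus\{\infty\}$ and equals $\bar z$ on $\p\Om$. Let $(\cdot)_+$ denote the polynomial part at infinity, and put
\[
P=S_+,\qquad J=\tfrac12\big((S^2)_+\big)'',\qquad \ell_n=\int_\Om z^n .
\]
If $\Om$ is not a disk, the degree of $P$ is the largest $j$ with $a_j\ne0$. Let $\mathcal C\varphi(z)=\frac1\pi\int\varphi(w)(z-w)^{-1}dA(w)$ and $U=\mathcal C\chi$. The Cauchy--Pompeiu formula, with $\bar w=S(w)$ on $\p\Om$, gives
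\begin{equation}\label{cauchy}
U=\bar z-P\ \text{ in }\Om,\qquad U=S-P\ \text{ in }G,\qquad \mathcal C(\bar w\chi)=\tfrac12\big(\bar z^2-(S^2)_+\big)\ \text{ in }\Om .
\end{equation}
We have $T=\p\mathcal C$. Since $\bar z/(\pi z)$ is a fundamental solution of $\db^2$, we also have $T^2\varphi=\p^2(\bar z\,\mathcal C\varphi-\mathcal C(\bar w\varphi))$. Hence
\begin{equation}\label{Tchi}
T\chi=-P',\qquad T^2\chi=J-\bar zP''\qquad\text{in }\Om .
\end{equation}

\begin{remark}
For $n\ge1$, $\epsilon_n=0$ if and only if $\Om$ has order at most $n$. One direction is \eqref{Tchi}. Conversely, if $\epsilon_n=0$, then $\bar z-U$ agrees on $\ol\Om$ with a polynomial $P$ of degree at most $n$. The function $(P+U)\circ\Psi$ is holomorphic, is $O(|w|^n)$, and has boundary values $\ol\Psi$. Comparing Fourier coefficients gives $a_j=0$ for $j>n$.

Thus, for $\mu_*k_*\ne0$, \eqref{HS} is a convergent sequence of bounds for $|\Om|$, the $n$-th of which is attained exactly by the domains of order at most $n$. The first is a Hashin--Shtrikman type bound \cite{CK}, whose attainment by ellipses was studied in \cite{KM}. Polynomial loadings that produce uniform interior strain appear in \cite{Se,CKL}.
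\end{remark}

\section{Analytic shape recovery}\label{sec:rec}
\subsection{Explicit formulas}
Let $\Delta_n=\det(\HH_{jm})_{j,m=1}^n$ and $\Delta_0=1$. These numbers are nonzero by \eqref{equiv}. Define
\begin{equation}\label{pn}
p_n(z)=\frac1{\Delta_{n-1}}\det\begin{bmatrix}\HH_{11}&\cdots&\HH_{1,n-1}&z\\ \vdots&&\vdots&\vdots\\ \HH_{n1}&\cdots&\HH_{n,n-1}&z^n\end{bmatrix},\qquad
\omega_n=\frac{\Delta_n}{\Delta_{n-1}} .
\end{equation}
Then $p_n$ is monic, $p_n'$ is $\H$-orthogonal to $\P_{n-1}$, and $\omega_n=c_0\H(p_n',p_n')$. For $n\ge2$, $n'=\lfloor n/2\rfloor$ and $1\le j\le n-2$, set
\begin{equation}\label{formula}
\gamma_n=\Big(\frac{n'\omega_n}{n\,\omega_{n'}}\Big)^{\frac1{2(n-n')}},\qquad
a_0^{(n)}=-\coef_0p_n^{1/n},\qquad a_j^{(n)}=-\frac1j\coef_{-1}p_n^{j/n},
\end{equation}
where $p_n^{1/n}\sim z$ at infinity. Also let $K_n(z)=\sum_{j=1}^n\frac{\omega_1}{\omega_j}|p_j'(z)|^2$. All these quantities use only EMTs of order at most $n$, and none involves $\tl$ or $\tmu$.

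\begin{theorem}\label{thm:main}
Let $\Om$ be any bounded Jordan domain and let $(\tl,\tmu)\ne(\lambda,\mu)$.
\begin{itemize}
\item[\rm(a)] As $n\to\infty$, $\gamma_n\to\gamma$ and $a_j^{(n)}\to a_j$ for every $j\ge0$.
\item[\rm(b)] The sets $\Om_n=\{K_n<n^3\}$ converge to $\ol\Om$ in the Hausdorff distance. More precisely, for large $n$,
\[
\{z\in\Om:\dist(z,\p\Om)\ge1/n\}\subset\Om_n\subset\ol\Om\cup\{z\in G:|\Phi(z)|<\gamma\,n^{3/(n-1)}\}.
\]
\item[\rm(c)] Let $Q^+(f,f_1)=\frac{\mu}{k(k+\mu)}Q(f,f_1)+\int_\Om\Re f\Re f_1$, extended to $A^2$ by continuity. Then $\tk=\frac{k+\mu t}{1-t}$ and $\tmu=\frac{\mu}{1-(\kappa+1)\sfb}$, where
\begin{equation}\label{constants}
t=\frac{Q(1,1)}{(\mu+k)|\Om|},\qquad
\sfb=\frac{\frac{k}{k+\mu t}\,Q^+(z,z)-\int_\Om(\Re z)^2}{Q^+(z-\F z,z)} .
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
By dilation we may assume that $\gamma=1$.

(a) Fix $z_*\in\Om$. The constant term of $p_n$ does not affect \eqref{formula}, so we may assume that $p_n(z_*)=0$. Put $N_n=\H(p_n',p_n')$. Orthogonality, \eqref{equiv} and \eqref{area} give $N_n\le\H(F_n',F_n')\le Cn$.

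Let $\hat\Om\Subset\Om$ be a smooth Jordan domain containing $z_*$, with data $\hat\gamma$ and $\hat\Phi$. By \eqref{equiv} and interior estimates, $|p_n|\le\hat CN_n^{1/2}$ on $\hat\Om$. The maximum principle gives
\[
|p_n|\le\hat CN_n^{1/2}(|\hat\Phi|/\hat\gamma)^n\quad\text{outside }\hat\Om,
\]
and letting $z\to\infty$ gives $\hat\gamma^n\le\hat CN_n^{1/2}$. As $\hat\Om$ exhausts $\Om$, Carath\'eodory's kernel theorem \cite{Po} shows that $\hat\gamma\to1$ and $\hat\Phi\to\Phi$ locally uniformly in $G$. Hence $N_n^{1/n}\to1$, so that $\gamma_n\to1$. Moreover, on every large circle,
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\ \max\ \tfrac1n\log|p_n/\Phi^n|\le0 .
\end{equation}

Next we bound the zeros. If $p_n'=(z-\xi)f$, then $\H(p_n',f)=0$, that is, $\xi\H(f,f)=\H(zf,f)$. By \eqref{equiv}, the zeros of $p_n'$ lie in a fixed disk $|z-z_*|\le\rho$. Szeg\H{o}'s composition theorem \cite[\S16]{Ma} states that if $\sum\binom NjA_jx^j$ and $\sum\binom NjB_jx^j$ have all their zeros in $|x|\le\rho$ and $|x|\le\rho'$, respectively, then $\sum\binom NjA_jB_jx^j$ has all its zeros in $|x|\le\rho\rho'$. Apply it with $N=n-1$ to $p_n'(z_*+x)$ and to $((1+x)^n-1)/(nx)$, for which $B_j=1/(j+1)$ and $\rho'=2$. The composite is $p_n(z_*+x)/x$. So the zeros of $p_n$ lie in $|z-z_*|\le2\rho$.

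Consequently the functions $\frac1n\log(p_n/\Phi^n)$ are holomorphic in a fixed neighborhood of infinity, and they vanish at infinity. By \eqref{limsup} and the Borel--Carath\'eodory inequality, they tend to zero uniformly near infinity. Now \eqref{lagrange} proves (a).

(b) We have $K_n(z)=\H(1,1)\max_{f\in\P_n}|f(z)|^2/\H(f,f)$. By \eqref{equiv} and the mean value property, $K_n\le C\dist(z,\p\Om)^{-2}$ in $\Om$, which gives the first inclusion.

By \eqref{area} and the Cauchy--Schwarz inequality, $|F_{n-1}-\Phi^{n-1}|\le n$ where $|\Phi|\ge1+1/n$. The maximum principle then gives $|F_{n-1}|\le n+3$ in $\Om$. If $|\Phi(z)|^{n-1}\ge n^3$, the choice $f=F_{n-1}$ yields $K_n(z)\ge n^4/C$. This gives the second inclusion. Hausdorff convergence follows from the continuity of $\Psi$.

(c) The formula for $t$ is contained in Theorem \ref{thm:schur}. By \eqref{schur}, $Q^+((\sa+\sfb\F)z,z)=\int_\Om(\Re z)^2$. Insert $\sa+\sfb\F=(\sa+\sfb)-\sfb(1-\F)$ and solve for $\sfb$. The denominator is
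\[
\tfrac12\Re\la(1-\F^2)(\sa+\sfb\F)^{-1}z,z\ra\ge\frac{\|z\|^2-\|\F z\|^2}{2(\sa+|\sfb|)},
\]
which is positive because $\bar z$ is not holomorphic.
\end{proof}

\begin{remark}
Let $\Om$ be a finite union of Jordan domains with disjoint closures, all with constants $(\tl,\tmu)$. By Runge's theorem, polynomials are still dense in $A^2$. Hence Section \ref{sec:complex}, Theorem \ref{thm:schur} and \eqref{constants} hold with the same proofs. The sequence $K_n(z)$ is bounded for $z\in\Om$. For $z\notin\ol\Om$ it grows exponentially, as one sees by taking powers of a polynomial $f$ with $|f(z)|>\sup_\Om|f|$. So several inclusions are recovered as well.
\end{remark}

\subsection{Error estimates}
Suppose that $\Om=\Theta(\{|w|<1\})$ for a bi-Lipschitz homeomorphism $\Theta$ of $\CC$. Every Lipschitz Jordan domain has this form \cite{Tu}. The reflection
\[
\sigma(z)=\Theta\big(1/\ol{\Theta^{-1}(z)}\big)
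\]
maps $G$ onto $\Om$ and fixes $\p\Om$ pointwise. It has a finite Lipschitz constant $L$ on $G$, and $\nu=|\p\sigma|/|\db\sigma|$ satisfies $\nu_0:=\|\nu\|_\infty<1$. Define $\eta_n\ge0$ by
\[
\eta_n^2=\frac n\pi\int_{|w|>1}\nu(\Psi(\gamma w))^2\,|w|^{-2n-2}\,dA(w),\qquad\text{so that }\eta_n\le\nu_0 .
\]

\begin{theorem}\label{thm:rates}
For $n\ge2$ and $0\le j\le n-2$,
\begin{equation}\label{rates}
|a_j^{(n)}-a_j|\le(C\gamma)^{j+1}\frac{\nu_0\eta_n}{n},\qquad
\Big|\log\frac{\gamma_n}{\gamma}\Big|\le C\,\frac{\eta_n^2+\eta_{n'}^2}{n},
\end{equation}
where $C$ depends only on the Lam\'e constants and on upper bounds for $L$ and $(1-\nu_0)^{-1}$. In particular, the errors in $\gamma$ and in each fixed $a_j$ are
\begin{itemize}
\item[\rm(a)] $O(1/n)$ if $\p\Om$ is Lipschitz;
\item[\rm(b)] $O(n^{-l-s})$ if $\p\Om$ is of class $C^{l,s}$, with $l\ge1$ and $0<s<1$;
\item[\rm(c)] $O(\eps^2/n)$, uniformly in $n$, if $\p\Om=\{z_0+r(1+\eps h(\vartheta))e^{i\vartheta}\}$ with $h$ Lipschitz and $\eps$ small.
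\end{itemize}
If $\p\Om$ is an analytic curve and $\Psi_n(w)=w+\sum_{j=0}^{n-2}a_j^{(n)}w^{-j}$, then for some $C>0$ and $\rho<1$,
\begin{equation}\label{exp}
\max_\vartheta|\Psi_n(\gamma_ne^{i\vartheta})-\Psi(\gamma e^{i\vartheta})|\le C\rho^n .
\end{equation}
\end{theorem}

We first show that $\H$ is almost diagonal in the Faber basis.

\begin{lemma}\label{lem:faber}
Let $\gamma=1$, and let $p,q,R$ be as in \eqref{faber}. Put $h=\sum\bar x_j\Phi^{-j}$ and $\eta(q)=\|\nu h'\|_{L^2(G)}$. Then $\|p'\|\ge(1-\nu_0)\|q\|_*$. For any two such pairs $(p,q)$ and $(\hat p,\hat q)$,
\begin{equation}\label{diag}
|\H(p',\hat p')-\la q,\hat q\ra_*|\le C\,\eta(q)\,\eta(\hat q).
\end{equation}
\end{lemma}
\begin{proof}
Note that $\|h'\|_{L^2(G)}=\|q\|_*$ and that $\bar h=q\circ\Phi$ on $\p\Om$. Let $\Xi=\bar h\circ\sigma^{-1}$ in $\Om$. Then $|\db\Xi|=(\nu\circ\sigma^{-1})|\p\Xi|$, and a change of variables gives
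\[
\|\p\Xi\|^2=\int_G\frac{|h'|^2}{1-\nu^2},\qquad \|\db\Xi\|^2=\int_G\frac{\nu^2|h'|^2}{1-\nu^2}.
\]
The function equal to $p-\Xi$ in $\Om$ and to $R$ in $G$ is continuous and has gradient in $L^2(\CC)$. Its $\p$- and $\db$-derivatives therefore have the same norm:
\[
\|R'\|_{L^2(G)}^2+\|p'-\p\Xi\|^2=\|\db\Xi\|^2 .
\]
Hence $\|R'\|_{L^2(G)}\le C\eta(q)$ and $\|p'\|\ge(1-\nu_0)\|\p\Xi\|\ge(1-\nu_0)\|q\|_*$.

The function equal to $\bar p$ in $\Om$ and to $h+\bar R$ in $G$ is also continuous with gradient in $L^2(\CC)$. Applying $T\db=\p$ to it, we get
\begin{equation}\label{Tp}
T(\ol{p'}\chi)=h'\chi_G-T(\ol{R'}\chi_G).
\end{equation}
Let $W=(\bar z-\bar\sigma)h'$ in $G$ and $W=0$ in $\Om$, and write $\delta=\dist(\cdot,\p\Om)$. We have $|z-\sigma|\le(1+L)\delta$, and $\delta h''\in L^2(G)$ by Cauchy's estimates. So $\nabla W$ and $W/\delta$ belong to $L^2(G)$, and a cutoff near $\p\Om$ shows that $\nabla W\in L^2(\CC)$. Since $\db W=(1-\ol{\p\sigma})h'\chi_G$ and $T\db W=\p W$ vanishes in $\Om$,
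\[
\|T(h'\chi_G)\|_{L^2(\Om)}\le\|\p\sigma\cdot h'\|_{L^2(G)}\le L\eta(q).
\]
Together with \eqref{Tp}, this gives $D(p')\le C\eta(q)$. Now \eqref{diag} follows from \eqref{defect} and the polarized form of the equality in \eqref{area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Assume that $\gamma=1$. Up to a constant, $p_n=F_n-p$, where $p$ corresponds to some $q=\sum_{j<n}x_jw^j$ and $\H(p',p')=\H(F_n',p')$. We have $\eta(w^n)=\sqrt{\pi n}\,\eta_n$, $\eta(q)\le\nu_0\|q\|_*$ and $\la w^n,q\ra_*=0$. Lemma \ref{lem:faber} and \eqref{equiv} therefore give
\begin{equation}\label{qbound}
\|q\|_*\le C\sqrt n\,\nu_0\eta_n,\qquad \H(p_n',p_n')=\pi n\big(1+O(\eta_n^2)\big),\qquad \H(p_n',p_n')\ge n/C .
\end{equation}
The last two relations prove the estimate for $\gamma_n$.

Put $E(w)=-w^{-n}q(w)$, so that $p_n(\Psi(w))=w^n(1+E(w)+O(w^{-n}))$. For $j=0$ we get $a_0^{(n)}-a_0=x_{n-1}/n$, and \eqref{qbound} applies. For $1\le j\le n-2$, the term $O(w^{-n})$ does not contribute to the residue in \eqref{formula}. If $|E|\le1/2$ on $|w|=r\geq1$, then
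\[
a_j^{(n)}-a_j=-\frac1{2\pi ij}\oint_{|w|=r}w^j\big[(1+E)^{j/n}-1\big]\Psi'(w)\,dw,
\]
and hence
\begin{equation}\label{coefbound}
|a_j^{(n)}-a_j|\le\frac{r^j}{\pi n}\max_{|w|=r}|E|\int_{|w|=r}|\Psi'|\,|dw| .
\end{equation}
For $r\ge2$, the Cauchy--Schwarz inequality gives $|E|\le C\|q\|_*/(r\sqrt n)\le C\nu_0\eta_n/r$, and the area theorem gives $|\Psi'|\le2$. A fixed large $r$ proves \eqref{rates}, and (a) follows.

For (c), take $\Theta(xe^{i\vartheta})=z_0+rx(1+\eps h(\vartheta))e^{i\vartheta}$ for $x\ge0$. Its differential is $r(\mathrm{Id}+O(\eps))$, so $\nu_0=O(\eps)$ and $L=O(1)$.

For (b), the Kellogg--Warschawski theorem \cite{Po2} shows that $\Psi$ is $C^{l,s}$ up to the unit circle, with $\Psi'\ne0$. Extend it across the circle in $C^{l,s}$, and modify the extension away from the circle to obtain a $C^1$ diffeomorphism $\Theta$ of the plane. Since $\db\Theta$ is $C^{l-1,s}$ near the circle and vanishes outside it, $\nu\circ\Psi=O((|w|-1)^{l-1+s})$. Thus $\eta_n=O(n^{1-l-s})$.

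For an analytic curve we can take $\Theta$ holomorphic near the circle. Then $\nu=0$ near $\p\Om$, and $\eta_n$ decays exponentially. On $|w|=1$ we have $|E|\le C\sqrt n\|q\|_*\le Cn\eta_n$. So \eqref{coefbound} with $r=1$ gives $\sum_{j\le n-2}|a_j^{(n)}-a_j|\le Cn\eta_n$ for large $n$. Since $a_j$ and $\gamma_n-1$ also decay exponentially, \eqref{exp} follows.
\end{proof}

\subsection{Exact recovery from finitely many EMTs}
The conditions $\tmu\ne\mu$ and $\tk\ne k$ below hold whenever the main theorem of \cite{CL} applies.

\begin{theorem}\label{thm:finite}
Let $d\ge1$, $\tmu\ne\mu$ and $\tk\ne k$, and let $\Om$ have order at most $d$.
\begin{itemize}
\item[\rm(a)] The EMTs of order at most $2d+2$ determine $(\Om,\tl,\tmu)$ among all triples whose domain has order at most $d$. The constants $\tl,\tmu$, the polynomial $P$ and the moments $\ell_0,\dots,\ell_{2d+1}$ are given by finite explicit formulas.
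\item[\rm(b)] In general, the EMTs of order at most $d/2-1$ do not determine $\Om$, even if $\tl$ and $\tmu$ are known.
\end{itemize}
\end{theorem}

The proof, given at the end of this subsection, rests on two lemmas. In them $\sigma=\ol S$ denotes the Schwarz reflection, which is defined on $\ol G$ and fixes $\p\Om$ pointwise. The first lemma is Fatou's critical point count in the form used in \cite{KS,LM}. We include a proof because we need neutral fixed points.

\begin{lemma}\label{lem:fatou}
If $\Om$ has order at most $d$, then the fixed points of $\sigma$ in $G\setminus\{\infty\}$ are isolated, and at most $d+1$ of them satisfy $|S'|\le1$.
\end{lemma}
\begin{proof}
A disk has no such fixed points, so we may assume that $\sigma(\infty)=\infty$. Since $\sigma$ fixes $\p G$, the map $\sigma:\sigma^{-1}(G)\to G$ is proper. Let $z_0\in G$ be a finite fixed point and put $\varphi=\sigma\circ\sigma$. This map is holomorphic, and $\varphi'(z_0)=|S'(z_0)|^2$.

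Suppose that $\varphi$ is the identity near $z_0$. Then it is the identity on the component $W$ of $\sigma^{-1}(G)$ containing $z_0$. By properness $\sigma(W)=G$, and so $\sigma(G)=W\subset G$. But $\Psi$ is a rational function, so $\sigma(G)=\Psi(\{|w|<\gamma\})$ contains $\Om$. This contradiction shows that $z_0$ is an isolated fixed point.

Now let $|S'(z_0)|\le1$. Then $z_0$ is an attracting or parabolic fixed point of $\varphi$. Let $D_0$ be a small invariant disk in the first case. In the second, let $D_0$ be an attracting petal with a coordinate $\xi$, $\Re\xi>0$, in which $\varphi(\xi)=\xi+1$ \cite[\S10]{Mi}. Let $D\subset G$ be the component of $\bigcup_j\varphi^{-j}(D_0)$ containing $D_0$. The map $\varphi:D\to D$ is proper.

If this map had no critical point, it would be a covering and would preserve the hyperbolic metric of $D$. That is impossible if $|\varphi'(z_0)|<1$. It is also impossible in the parabolic case, where the hyperbolic density at $\xi+j$ is at most $1/\Re(\xi+j)\to0$. Hence the orbit of some finite critical point of $\sigma$ converges to $z_0$. These critical points correspond to zeros of $w^{d+1}\Psi'(w)$, a polynomial of degree $d+1$.
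\end{proof}

\begin{lemma}\label{lem:unique}
Two domains $\Om_1,\Om_2$ of order at most $d$ with the same $P$ and the same $\ell_0,\dots,\ell_{2d+1}$ coincide.
\end{lemma}
\begin{proof}
Let $V_j(z)=\frac2\pi\int_{\Om_j}\log|z-w|\,dA(w)$ and $v=V_1-V_2$. Then $v\in C^1(\CC)$, $\p v=U_1-U_2$ and $\Delta v=4(\chi_1-\chi_2)$. The equality of the moments gives $v=O(|z|^{-2d-2})$. By \eqref{cauchy}, each $V_j$ differs on $\ol{\Om_j}$ by a constant from $|z|^2-2\Re\int_0^zP$. Hence $v$ is constant on $\ol{\Om_1}\cap\ol{\Om_2}$.

\emph{Step 1: each component $D$ of $\{v>0\}$ contains a fixed point of $\sigma_1$ in $G_1$ with $|S_1'|\le1$.} Let $K\subset D$ be the nonempty compact set where $v|_D$ attains its maximum. The function $v$ is subharmonic in $G_2\setminus\{\infty\}$, which is connected and unbounded. By the strong maximum principle, $K$ does not meet $G_2$. Nor does it meet $\p\Om_2$: Hopf's lemma would give $v\circ\Psi_2$ a nonzero normal derivative at the corresponding point of the circle, whereas $\nabla v=0$ on $K$. Thus $K\subset\Om_2$.

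Since $v$ is constant on $\ol{\Om_1}\cap\Om_2$, the set $K\cap\ol{\Om_1}$ is open and closed in $\ol{\Om_1}$. If it were nonempty, we would have $\ol{\Om_1}\subset\Om_2$, which contradicts the equality of the areas. So $K\subset\Om_2\cap G_1$, where $\p v=S_1-\bar z$. At a point of $K$ the gradient vanishes and the Hessian is nonpositive. This means that $\sigma_1(z)=z$ and $|S_1'(z)|\le1$.

The same holds for $\{v<0\}$ with the indices exchanged. By Lemma \ref{lem:fatou}, the set $\{v\ne0\}$ has at most $2d+2$ components.

\emph{Step 2: $v$ vanishes near infinity.} Otherwise $v=\Re\xi^m$ in a local coordinate $\xi$ at infinity, with $m\ge2d+2$. So there are $2m$ sectors of alternating sign. Suppose that they lie in $N$ components of $\{v\neq0\}$. In each of these components, join one point to infinity by disjoint arcs, one through each of its sectors. This gives a connected graph on the sphere with $N+1$ vertices and $2m$ edges, and hence with $2m-N+1$ faces. Consecutive edges at infinity end at different vertices, so each face uses at least two of the $2m$ corners at infinity. Thus $2m-N+1\le m$, that is, $N\ge m+1\ge2d+3$. This contradicts Step 1.

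\emph{Step 3.} It follows that $v=0$ on the unbounded component $G_0$ of $G_1\cap G_2$, and that $U_1=U_2$ on $\p G_0$. A point $z\in\p G_0\cap G_1$ lies on $\p\Om_2$, so $S_1(z)=P(z)+U_2(z)=\bar z$. The set $\p G_0$ has no isolated points, while the fixed points of $\sigma_1$ in $G_1$ are isolated. Hence $\p G_0\cap G_1=\emptyset$, and $G_0=G_1$. In the same way $G_0=G_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(a) The condition $\tmu\ne\mu$ can be read from $\EE_{11}^{(1,1)}$. By Theorem \ref{thm:schur} and \eqref{Tchi},
\begin{equation}\label{step1}
g_d(1)=-tP',\qquad Q_d(1,f)=(\mu+k)\,t\Re\int_\Om f .
\end{equation}
Thus the data give $tP'$ and $t\ell_0,\dots,t\ell_{2d+1}$, and they show that $t\ne0$.

It remains to separate $t$ from these products and to find $M$. Take a constant $g=c\in\{1,i\}$ in \eqref{sol2}, use \eqref{Tchi} and $\beta=\frac{k}{2\mu(\mu+k)}$, and multiply by $t/M$. We obtain
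\[
\M\e[f^c,g^c]=t\,\s_c,\qquad f^c=-\frac{\bar c\,tP'}{\mu+k},\qquad g^c=\frac{tc}{M}-\beta t\bar cJ\in\P_{2d-1}.
\]
By Lemma \ref{lem:B}, $g^c$ is the unique solution in $\P_{2d-1}$ of
\begin{equation}\label{step2}
B(g^c,p)=\Re\Big(\bar c\,t\int_\Om p\Big)-(\M\e[f^c,0],\s_p)\quad\text{for all }p\in\P_{2d-1},
\end{equation}
and every term of this system is known. We therefore know
\begin{equation}\label{step3}
\frac tM=\frac{g^1-ig^i}{2},\qquad tJ=-\frac{g^1+ig^i}{2\beta}.
\end{equation}
Suppose that $P=bz^m+\cdots$ with $m\ge1$ and $b\ne0$. The leading coefficients of $tP'$ and $tJ$ are $b_1=mtb$ and $b_2=m(2m-1)tb^2$. Hence
\begin{equation}\label{step4}
t=\frac{(2m-1)\,b_1^2}{m\,b_2}.
\end{equation}
If instead $P'=0$, then $\Om$ is a disk. In that case \eqref{rates} with $\nu=0$ gives $\gamma^2=\omega_2/(2\omega_1)$, and $t=(t\ell_0)/(\pi\gamma^2)$.

In both cases we know $t$ and $M$, and so $\tl$ and $\tmu$ by \eqref{moduli}. We also know $P'$ and $\ell_0,\dots,\ell_{2d+1}$. The antisymmetry of the Cauchy kernel gives $\int_\Om U=0$, that is, $\int_\Om P=\ol{\ell_1}$, which fixes the constant term of $P$. Lemma \ref{lem:unique} completes the proof of (a).

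(b) Let $\gamma=1$ and $\Psi(w)=w+w^{-d}/(2d)$. This domain is invariant under rotation by $2\pi/(d+1)$, but it is not a disk. Replacing $\Om$ by $e^{i\vartheta}\Om$ amounts to replacing each background field $H$ by $e^{-i\vartheta}H(e^{i\vartheta}z)$. So an EMT of $e^{i\vartheta}\Om$ of order at most $n$ is a trigonometric polynomial in $\vartheta$ of degree at most $2n+2$. It has period $2\pi/(d+1)$, and is therefore constant if $2n+2\le d$.
\end{proof}

\section{Reconstruction procedure}\label{sec:proc}
Given the EMTs of order at most $n$, the reconstruction has two steps.
\begin{itemize}
\item \textbf{Step 1.} Form \eqref{defH} and compute $p_j$ and $\omega_j$ for $j\le n$, which amounts to one Cholesky factorization. Then \eqref{formula} approximates the conformal mapping, and $\{K_n<n^3\}$ approximates the inclusion.
\item \textbf{Step 2.} Solve \eqref{galerkin} to obtain $Q_n$, which approximates the form $Q$ in \eqref{constants}. For a domain of order at most $d$ with $\mu_*k_*\neq0$ and $n\ge2d+2$, use instead \eqref{step1}--\eqref{step4}, which give the Lam\'e constants exactly.
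\end{itemize}

\begin{example}[Ellipse]
Let $\Psi(w)=w+a_0+a_1/w$ with $\varrho=a_1/\gamma^2\ne0$, and let $\mu_*k_*\ne0$. Then $P'=\bar\varrho$ and $J=\bar\varrho^{\,2}$. The first-order EMTs give
\[
g_1(1)=-t\bar\varrho,\quad g^1+ig^i=-2\beta t\bar\varrho^{\,2},\quad g^1-ig^i=\frac{2t}{M},\quad Q_1(1,1)=(\mu+k)t\pi\gamma^2(1-|\varrho|^2).
\]
These four numbers yield $\varrho$, $t$, $M$ and $\gamma$ in turn, and the second-order EMTs give $a_0=\ell_1/\ell_0$. The ellipse with semi-axes $4$ and $1$, whose approximation in \cite{CL} depends on the contrast, is thus recovered exactly, with $\varrho=3/5$ and $\gamma=5/2$.
\end{example}

\section{Conclusion}\label{sec:conc}
The shape and both Lam\'e constants of a planar Jordan inclusion are explicit limits of expressions in its EMTs. The shape formulas converge at rates governed by the regularity of the boundary. For domains of order $d$, the least EMT order that determines the inclusion exceeds $d/2-1$ and is at most $2d+2$.

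We have not closed this gap, and Theorem \ref{thm:finite} gives uniqueness of $\Psi$ from finite data rather than a finite formula for it. That theorem also excludes the cases $\tmu=\mu$ and $\tk=k$, although Theorems \ref{thm:main} and \ref{thm:rates} cover them. We do not claim that the rates in Theorem \ref{thm:rates} are optimal. All results concern exact data; the effect of noise and the numerical performance of the formulas remain to be studied.

\end{document}
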